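\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\ell_*}
\newcommand{\lc}{\ell_{\mathrm c}}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\Ti}{T^{\mathrm{int}}}
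\newcommand{\Tm}{T^{\mathrm{mes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Rep}{Rep}

\title{Refined universality for critical KCM:\\ interactions and the relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two-dimensional critical kinetically constrained models (KCM) with product equilibrium measure, the logarithm of the mean infection time is known up to a constant factor, and there are seven universality classes \cite{H,HM}. We remove the product assumption. The equilibrium may be the low temperature Gibbs measure of any finite range Hamiltonian whose healthy ground state satisfies the Peierls condition, with interactions of any sign and strength. The same seven classes appear, provided that the difficulty of a direction is redefined as an energy. The exponent then varies continuously, and arbitrarily weak interactions can change the class.

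We prove the classification for the relaxation time as well. This strengthens the known upper bounds even without interactions and settles a conjecture of Hartarsky, Mar\^ech\'e and Toninelli. The proof is self-contained and treats all classes by one method.
\end{abstract}

\section{Introduction}
In a kinetically constrained model (KCM) a site may be updated only if suitable nearby sites are infected. These models were proposed by Fredrickson and Andersen \cite{FA} to explain glassy slowdown by dynamical rules alone, and almost all of their mathematical theory assumes that the equilibrium measure is product (see \cite{book}). In two dimensions this theory culminates in the refined universality theorem of Hartarsky \cite[Theorem 1]{H}, whose lower bounds are due to Hartarsky and Mar\^ech\'e \cite{HM}.

Much less is known once the sites interact. Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT2} adapted their proof of positivity of the spectral gap to weakly interacting, high temperature Gibbs measures. The glassy regime, however, is that of low temperature at fixed Hamiltonian, where each interaction term changes probabilities by a power of the density. We establish refined universality in this regime.

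\subsection{Models}
We identify a configuration with its set $\eta\subset\Z^2$ of \emph{infected} sites. An \emph{update family} $\cU$ is a finite nonempty collection of finite nonempty subsets of $\Z^2\setminus\{0\}$, called \emph{rules} \cite{CMRT}. We set $c_x(\eta)=1$ if $x+U\subset\eta$ for some $U\in\cU$ and $c_x(\eta)=0$ otherwise. A flip at $x$ is \emph{legal} if $c_x=1$. A set $A$ is \emph{closed} if it contains every $x$ with $c_x(A)=1$, and the \emph{closure} $[A]$ is the smallest closed set containing $A$.

Let $\Phi$ be a translation invariant real function on finite subsets of $\Z^2$, vanishing on $\varnothing$ and on sets of large diameter. The \emph{energy} of a finite set $Z$ is $H(Z)=\sum_{X\subset Z}\Phi(X)$. Our only assumption is the \emph{Peierls condition}: for some $a>0$,
\begin{equation}\label{eq:Peierls}
H(Z)\ge a|Z|\qquad\text{for all finite }Z\subset\Z^2.
\end{equation}
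Let $\beta$ be the inverse temperature, $q=e^{-\beta}$, and let $\nu$ be the Gibbs measure with formal weight $q^{H(\eta)}$. It is unique for small $q$ (Lemma \ref{lem:corridors}). In the \emph{$(\cU,H)$-KCM} each site $x$ with $c_x=1$ is resampled at rate one from $\nu$, conditionally on all other sites. The Dirichlet form is
\[\cD(f)=\sum_{x\in\Z^2}\nu\left(c_x\var_x(f)\right),\]
where $\var_x$ is the variance given the sites other than $x$. The \emph{relaxation time} $\trel$ is the smallest constant such that $\var_\nu(f)\le\trel\cD(f)$ for all local $f$. The \emph{infection time} $\tau_0$ is the first time at which the origin is infected, and $\bP_\nu,\bE_\nu$ refer to the stationary process. The usual KCM is the case $H(Z)=|Z|$, with density of infections $q/(1+q)$.

\subsection{Universality setting}
For a direction $u\in S^1$ let $\bH_u(s)=\{x:\ip xu<s\}$ and $\bH_u=\bH_u(0)$. When a subset of $\mathbb R^2$ is used as a set of sites, we mean its lattice points. The direction $u$ is \emph{stable} if $\bH_u$ is closed. The family $\cU$ is \emph{critical} \cite{BSU} if every open semicircle contains a stable direction and some open semicircle contains only finitely many. The Hamiltonian enters through the next definition, which is that of \cite{BDMS} when $H(Z)=|Z|$.

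\begin{defn}[Difficulty]
Set $\alpha(u)=0$ if $u$ is unstable and $\alpha(u)=\infty$ if $u$ is a non-isolated stable direction. If $u$ is an isolated stable direction, set
\[\alpha(u)=\min\left\{H(Z):Z\subset\Z^2\text{ finite},\ \left|[\bH_u\cup Z]\setminus\bH_u\right|=\infty\right\}.\]
Let $\alpha$ be the minimum over open semicircles of the maximal difficulty in the semicircle. A direction $u$ is \emph{hard} if $\alpha(u)>\alpha$ and \emph{easy} otherwise.
\end{defn}

For isolated $u$ a long enough row of sites on the boundary of $\bH_u$ is a valid $Z$, and $H$ takes finitely many values below any bound. So the minimum exists, and $a\le\alpha<\infty$ for critical $\cU$. Following \cite{H}, the model is \emph{unbalanced} if it has two opposite hard directions and \emph{rooted} if it has two distinct non-opposite ones. It is \emph{semi-directed} if it has exactly one hard direction and \emph{isotropic} if it has none.

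\subsection{Results}
\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l}
&Stable directions&Type&$F$\\\hline
(a)&infinitely many&unbalanced&$q^{-2\alpha}\log^4(1/q)$\\
(b)&infinitely many&balanced&$q^{-2\alpha}$\\
(c)&finitely many&unbalanced rooted&$q^{-\alpha}\log^3(1/q)$\\
(d)&finitely many&unbalanced unrooted&$q^{-\alpha}\log^2(1/q)$\\
(e)&finitely many&balanced rooted&$q^{-\alpha}\log(1/q)$\\
(f)&finitely many&semi-directed&$q^{-\alpha}\log\log(1/q)$\\
(g)&finitely many&isotropic&$q^{-\alpha}$
\end{tabular}
\caption{The seven classes. The type and $\alpha$ depend on both $\cU$ and $H$.}\label{tab}
\end{table}

\begin{mainthm}[Refined universality with interactions]\label{th:main}
Let $\cU$ be a two-dimensional critical update family, let $H$ satisfy \eqref{eq:Peierls}, and let $F$ be given by Table \ref{tab}. Then, as $q\to0$,
\[\bE_\nu[\tau_0]=\exp(\Theta(F)),\qquad \trel=\exp(\Theta(F)).\]
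Moreover, there are $c,C>0$, depending only on $\cU$ and $H$, such that $\bP_\nu(\tau_0\le e^{cF})\to0$ and, for small $q$ and all $t\ge0$, $\bP_\nu(\tau_0>t)\le\exp(-te^{-CF})$.
\end{mainthm}

For $H(Z)=|Z|$ the estimate on $\bE_\nu[\tau_0]$ is \cite[Theorem 1]{H}, which also draws on \cite{MT,MMT,HMTinf,HMTfin,HM}. Theorem \ref{th:main} adds two things already in this case. Firstly, the upper bounds of \cite{H} concern only the mean infection time, which is at most $O(\trel/q)$. The bound on $\trel$ is stronger, as it gives exponential decay of all time correlations. It was known for class (a) \cite{MMT} and conjectured for class (b) in \cite[Conjecture 7.1]{HMTinf}. Secondly, for a general family of class (e), the complete argument in \cite{H} loses a slowly diverging factor in the exponent, whose removal is only sketched there. We prove the bound without this loss.

With interactions, the answer cannot be read off the non-interacting model at some effective density, as the next example shows.

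\begin{ex}[One family, five classes]
For $u\in\{\pm e_1,\pm e_2\}$ let $u^\perp$ be its rotation by $\pi/2$. Put $b_{e_1}=b_{e_2}=1$ and $b_{-e_1}=b_{-e_2}=2$, and take the four rules
\[\{-u,-2u,-3u,b_uu^\perp,2b_uu^\perp\}.\]
The stable directions are the four axis directions. Let $\Phi$ equal $1$ on singletons, $J_u\in[0,1)$ on translates of $\{0,b_uu^\perp\}$, and $0$ otherwise. A set of at most two sites infects something new with the help of $\bH_u$ only if it is a translate of $\{0,b_uu^\perp\}$, and this pair infects infinitely many sites. Hence $\alpha(u)=2+J_u$ and $\alpha=2+\min_uJ_u$. Any proper subset of the four directions can thus be made the set of hard ones. Each of the classes (c)--(g) therefore occurs, with arbitrarily small couplings.
\end{ex}

\begin{rem}
Among potentials of a given range, those for which the healthy configuration is a ground state form the closed cone $\{H\ge0\}$, and \eqref{eq:Peierls} describes its interior. Theorem \ref{th:main} thus covers the whole healthy phase except its boundary. We do not address the constants hidden in $\Theta(F)$.
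\end{rem}

\subsection{Organisation}
Section \ref{sec:mech} is an informal guide, and Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:ext} introduces a token game, which is played on three successive scales in Sections \ref{sec:int}--\ref{sec:glob} to prove the upper bounds. Section \ref{sec:lower} proves the lower bounds. Apart from standard probabilistic facts, no earlier result is used as a black box.

\section{Mechanisms}\label{sec:mech}
Throughout the paper we write
\[\ls=q^{-\alpha},\qquad V=\begin{cases}\ls&\text{for balanced models,}\\ \beta^2\ls&\text{for unbalanced models.}\end{cases}\]
Heuristically, a droplet able to grow indefinitely has probability $e^{-\Theta(V)}$, and $F/V$ is the number of such droplets that must be present at once. This number is $V$ in classes (a), (b), $\beta$ in (c), (e), $\log\beta$ in (f), and $1$ in (d), (g).

We keep from \cite{H} the division of the dynamics into microscopic, internal, mesoscopic and global scales. The proofs there resample droplets conditionally on events, and rely on independence and the Harris inequality. Neither is available here. Instead, we freeze the initial infections and only add and remove extra ones, called tokens. A token at a prescribed site costs $\beta$. A helping set placed at a random vacant position on a segment of length about $\ls$ costs only $O(1)$, since entropy compensates for its energy. The problem then becomes a deterministic pebbling game.

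To grow a droplet by a constant factor, we cover it by boundedly many smaller droplets and advance them together, one line at a time. This costs $O(1)$ droplets per scale, and only $O(\log\beta)$ scales matter. For isotropic models we share the inner part of the droplet between its old and new positions, in the spirit of \cite{FA2f,H}. The mesoscopic droplet is built by a version of the rotating extensions of \cite{HMTfin} or of the staircase of \cite{MMT}. It then travels either by erasing its previous copy or by an East motion. The whole construction looks only to the left of the site to be infected. This is what lets us bound $\trel$, through an inequality of Martinelli and Toninelli \cite{MT}.

For the lower bounds we adapt the covering argument of \cite{BDMS} to energies and use the bottleneck of Mar\^ech\'e \cite{M}, as in \cite{HM}. A single crossing estimate feeds the bottleneck and also gives the probability of unbalanced droplets.

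\section{Preliminaries}\label{sec:prelim}
Constants, including implicit ones, may depend on $\cU$, $H$ and previously fixed constants, but never on $q$, which is taken small. We write $B(A,s)$ for the closed Euclidean $s$-neighbourhood of $A$. A set is \emph{$s$-connected} if it is connected through steps of length at most $s$.

\subsection{Directions and droplets}\label{subsec:dir}
Let $\cS$ be the finite symmetric set of directions perpendicular to some element of some rule (the quasi-stable directions of \cite{BSU,BDMS}). By criticality $|\cS|=2k\ge4$. A \emph{gap} is an open arc between consecutive $u,v\in\cS$. On a gap, the scalar product with any element of a rule has constant nonzero sign. So either the gap is unstable and
\begin{equation}\label{eq:unstable}
\text{some rule $U$ has $\ip yu\le0$ and $\ip yv\le0$ for all $y\in U$,}
\end{equation}
or it is stable and
\begin{equation}\label{eq:stable}
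\text{every rule has an element $y$ with $\ip yu\ge0$ and $\ip yv\ge0$.}
\end{equation}
If $u\in\cS$ and $\alpha(u)<\infty$, both gaps adjacent to $u$ are unstable.

Fix an open semicircle of easy directions, with midpoint $d_1$ and endpoints $\pm u_0\in\cS$. Unless the model is isotropic, we rotate it until $u_0$ is hard. For unbalanced models both $\pm u_0$ are hard, and for unrooted ones no other direction is hard.

Every open arc contains the directions of two vectors forming a basis of $\Z^2$. After a change of coordinates in $\mathrm{GL}_2(\Z)$, which preserves difficulties and classes, we may therefore assume that $e_1$ and $e_2$ lie in one gap inside our semicircle. Then $d_1$ has positive coordinates, no line perpendicular to a direction of $\cS$ is parallel to an axis, and there is a rule $U_0$ all of whose elements have both coordinates negative.

Fix an integer $R$ bounding the norms of the elements of rules and the range of $\Phi$. Let $d_1,\dots,d_k$ be the unit vectors perpendicular to directions of $\cS$ that are met, in this order, when turning from $d_1$ through $u_0$ towards $-d_1$ (excluded). Set $P=\sum_{j=1}^k[0,1]d_j$.

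A \emph{shape} is a compact convex polygon with outer normals in $\cS$. A \emph{droplet} is a set $Q^+=Q+C_0P$, where $Q$ is a shape and $C_0$ is a large constant fixed in Lemma \ref{lem:micro}. A droplet has a \emph{$u$-side} of length at least $C_0$ for each $u\in\cS$. We write $h_D(u)=\max_{x\in D}\ip xu$. For droplets $D,D'$ we let $D\vee D'$ be the smallest shape containing both.

\subsection{The Gibbs measure}
Changing one site changes the Gibbs weight by a factor $q^{O(1)}$. We call this \emph{finite energy}. A set is \emph{$\gamma$-light} if it is contained in a finite set of energy less than $\gamma$. By \eqref{eq:Peierls} it then has fewer than $\gamma/a$ sites.

\begin{lem}[Infections are rare]\label{lem:rare}
There are constants $r$ and $r_\gamma$, for $\gamma>0$, such that the following hold.
\begin{enumerate}
\item[(i)] Let $x\in\Lambda$ with $\Lambda$ finite. Given any configuration outside $\Lambda$ with no infection in $B(x,r)\setminus\Lambda$, the site $x$ is infected with probability $O(q^{a/2})$.
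\item[(ii)] If $Z$ is not $\gamma$-light and $|Z|\le\lceil\gamma/a\rceil$, then, given any configuration outside $B(Z,r_\gamma)$, the probability that $Z\subset\eta$ is $O(q^\gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $x\in\eta$ and $n_i=|\eta\cap B(x,iR)|$. Deleting $\eta\cap B(x,iR)$ lowers the energy by at least $an_i-O(n_{i+1}-n_i)$. Since $1\le n_i=O(i^2+1)$, the sequence cannot grow geometrically for long, so this quantity is at least $a/2$ for some $i\le i_0=O(1)$. Take $r=i_0R$ and condition also on the sites outside $B(x,r)$. Boundedly many configurations remain, and each one containing $x$ has probability at most $q^{a/2}$.

(ii) Let $Z'$ be the union of the $R$-components of $\eta$ meeting $Z$. If $Z\subset Z'\subset B(Z,r_\gamma)$, deleting $Z'$ lowers the energy by $H(Z')\ge\gamma$, so this case has probability $O(q^\gamma)$. If $Z'$ leaves $B(Z,r_\gamma)$ and $r_\gamma$ is large, then $B(Z,r_\gamma-r)$ contains $\lceil2\gamma/a\rceil$ infections at mutual distances larger than $r$. By (i) this also has probability $O(q^\gamma)$.
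\end{proof}

For a large multiple $m$ of $3$, the \emph{corridors} $\Gamma$ are the sites having a coordinate in $\{0,\dots,R\}$ modulo $m$. The squares forming $\Z^2\setminus\Gamma$ are called \emph{cells}. They are independent given $\eta\cap\Gamma$. Set $\Gamma_i=\Gamma+i(m/3,m/3)$.

\begin{lem}[Freezing corridors]\label{lem:corridors}
For $m$ large and $q$ small depending on $m$, the Gibbs measure is unique and every local $f$ satisfies
\[\var_\nu(f)\le12\sum_{i=1}^3\nu\left(\var_\nu(f\mid\eta\cap\Gamma_i)\right).\]
\end{lem}
\begin{proof}
Let $E_i$ be the Markov operator resampling all sites outside $\Gamma_i$, and let $E=E_1E_2E_3E_2E_1$. Run these five stages from two configurations differing only at $z$, using the same randomness in each cell. The results agree outside $B(z,10m)$.

By Lemma \ref{lem:rare}(i), with probability $1-o(1)$, after each stage every infection in $B(z,20m)$ is within distance $r$ of an infection frozen during that stage. No site is within distance $3r$ of all three $\Gamma_i$. So on this event neither result has an infection in $B(z,10m)$.

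Write $\nabla_zf(\eta)=f(\eta\cup\{z\})-f(\eta\setminus\{z\})$. We have shown that $E$ contracts $\sum_z\|\nabla_zf\|_\infty$ by a factor $o(1)\le1/4$. Hence, for local $f$, the oscillation of $E^nf$ is $O_f(4^{-n})$. This gives uniqueness. Since $E$ is self-adjoint, it also shows that $E$ has norm at most $1/4$ on mean zero functions in $L^2(\nu)$. For such $f$ we get $\|E_3E_2E_1f\|\le\|f\|/2$, so $\|f\|/2\le\|f-E_3E_2E_1f\|\le\sum_i\|f-E_if\|$.
\end{proof}

From now on $\pi=\nu(\cdot\mid\eta\cap\Gamma)$, and all estimates are uniform in the conditioning. For a cell $W$, $\var_W$ is the variance given all sites outside $W$. The next lemma is a case of the constrained Poincar\'e inequality of \cite{MT}.

\begin{lem}[Likely constraints]\label{lem:MT}
For each cell $W$ let $G_W$ be an event depending only on a set $\Delta_W$ of cells in columns strictly to the left of $W$. Suppose that each cell belongs to at most $n$ of the sets $\Delta_W\cup\{W\}$ and that $\pi(G_W^c)\le1/(4n)$. Then $\var_\pi(f)\le4\sum_W\pi(\one_{G_W}\var_W(f))$ for local $f$.
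\end{lem}
\begin{proof}
Order the cells lexicographically, column first. Let $\pi_W$ average over $W$, $\pi_{<W}$ over the cells before $W$, and $\pi'_W$ over the cells before $W$ that are not in $\Delta_W$. With $g_W=f-\pi_Wf$ we have $\var_\pi(f)=\sum_W\|\pi_{<W}g_W\|^2$. Splitting according to $G_W$ and using Cauchy--Schwarz,
\[\|\pi_{<W}g_W\|^2\le2\pi(\one_{G_W}\var_W(f))+2\pi(G_W^c)\|\pi'_Wg_W\|^2.\]
In the Efron--Stein decomposition $f=\sum_Sf_S$, the function $\pi'_Wg_W$ retains only terms with $S\ni W$ and $\min S\in\Delta_W\cup\{W\}$. Hence $\sum_W\|\pi'_Wg_W\|^2\le n\var_\pi(f)$, and the claim follows.
\end{proof}

\subsection{Helping sets}
A \emph{segment} $J$ is a real segment of a lattice line perpendicular to some $u\in\cS$, together with the choice of its normal $u$. It is \emph{easy} if $u$ is. Let $\bH_J$ be the open half-plane with outer normal $u$ bounded by this line. A configuration $\sigma$ \emph{helps} $J$ if, starting from $(\sigma\cup\bH_J)\cap B(J,C_1)$, one can infect $R$ consecutive sites of $J$ by legal infections inside $B(J,C_1)$. The constant $C_1\ge R$ is given by the next lemma. A segment is helped in particular if it contains $R$ consecutive infections, or if it has $R$ sites and its normal is unstable.

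\begin{lem}[Helping sets]\label{lem:help}
There are constants $N_0,C_1$ and, for each easy stable $u$, a finite set $Z_u$ with $H(Z_u)\le\alpha$, with the following property. Let $J$ be a segment with normal $u$, and number its sites consecutively. Suppose that each residue class modulo $N_0$ has a site $z\in J$, at distance at least $C_1$ from the ends of $J$, with $z+Z_u\subset\sigma$. Then $\sigma$ helps $J$.
\end{lem}
\begin{proof}
This is a variant of \cite[Lemma 3.3]{BDMS}. Take a minimiser in the definition of $\alpha(u)$. Among its translates $Z$ with $[\bH_u\cup Z]\setminus\bH_u$ infinite, let $Z_u$ be lowest in direction $u$. Then only finitely many sites strictly beyond the boundary line of $\bH_u$ get infected, since otherwise $Z_u$ could be lowered by one line. Identify the boundary line with $\Z$, so that its set $Y$ of infected sites is unbounded above.

For large $p$, the set $Y\cap[p+R,\infty)$ is exactly what $\bH_u$ and $A_p=Y\cap[p,p+R)$ infect when only sites of $[p+R,\infty)$ may be infected. In particular $A_p\ne\varnothing$. By the pigeonhole principle, $A_{p+N_0}=A_p+N_0$ for some large $p$ and some $N_0\ge R$. Infecting $A_p$, and then $A_{p+N_0}$ from it, involves finitely many sites. By translation, $A_p+iN_0$ can be infected using only sites within bounded distance of $[0,iN_0]$, for every $i\ge0$.

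Copies of $Z_u$ in all residue classes therefore infect $R$ consecutive sites at bounded distance past the last copy. Finally, replace $N_0$ by a common multiple over all $u$.
\end{proof}

We next reserve well separated positions for helping sets. Let $r_1$ be such that $B(Z_u,R+r)\subset B(0,r_1)$ for all $u$. A \emph{track} consists of an easy stable direction $u$ and a residue class modulo $N_0$ on a lattice line perpendicular to $u$. Cut each track into blocks of $N$ consecutive points. If $N$ and then $m$ are large, we can choose one point $z$ in each block, called a \emph{spot}, so that
\begin{equation}\label{eq:spots}
\text{the balls $B(z,r_1)$ of all spots are pairwise disjoint and avoid $\Gamma$.}
\end{equation}
Indeed, tracks are transversal to the corridors, so at least $N/2$ points of each block have a ball avoiding $\Gamma$. Join two such points if their balls meet. This graph has maximal degree $\Delta$ bounded independently of $N$ and $m$. In a graph of maximal degree $\Delta$, disjoint vertex sets of size at least $2e\Delta$ have an independent transversal (\cite[Proposition 5.5.3]{AS} and compactness). We now fix $N$, $m$ and the spots.

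The \emph{pattern} of a spot $z$ on a track of direction $u$ is $z+Z_u$. The spot is \emph{full} if its pattern is infected, and \emph{vacant} if $B(z+Z_u,R)$ has no infection. By Lemma \ref{lem:rare}(i), given the configuration outside $B(z,r_1)$,
\begin{equation}\label{eq:spotprob}
\text{$z$ is vacant with probability $1-O(q^{a/2})$ and full with probability at least $q^\alpha/2$,}
\end{equation}
because filling a vacant spot costs exactly $H(Z_u)$.

\subsection{Scales and good environments}
Let $\ell_j=(3/2)^j$. For each $j\ge0$, cut the sequence of spots of each track into \emph{slots of level $j$}, consisting of $\lceil\ell_j\rceil$ consecutive spots. A slot is \emph{missing} if none of its spots is full, and \emph{spoiled} if fewer than half of them are vacant. Tile the plane by \emph{level $j$ squares} of side $\ell_j$, and assign each level $j$ slot to the square containing its first spot. Each square receives $O(\ell_j)$ slots.

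The mesoscopic scale is $L=\lceil q^{-C}\rceil$, for a large constant $C$. The top level $j^*$ is the least $j$ with $\exp(-\ell_j/(2\ls))\le L^{-8}$, so that $\ell_{j^*}=\Theta(\beta\ls)$. We only use levels $j\le j^*$. Those with $\ell_j\ge\ls/\beta$ are called \emph{large}, and there are $O(\log\beta)$ of them. For large $j$ put
\[\varphi_j=\min(\ell_j,\ls^2/\ell_j),\qquad\psi_j=1+|\log(\ell_j/\ls)|.\]

Fix a cell $W$, and let $\Pi$ be the open half-plane to the left of its column.

\begin{defn}[Good point]
A point $y$ is \emph{$M$-good} if the segments and slots contained in $\Pi\cap B(y,L^3)$ satisfy the following.
\begin{enumerate}
\item[(G1)] Each segment of length $L$ contains $R$ consecutive infections.
\item[(G2)] At most $MV/\beta$ slots of level $j^*$ are missing.
\item[(G3)] If the model is balanced, each square of each large level $j$ has at most $M\varphi_j$ missing slots and at most $M$ spoiled slots.
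\end{enumerate}
\end{defn}

\begin{lem}[Good points are likely]\label{lem:good}
There are $c,M_0>0$ such that, for fixed $M\ge M_0$ and small $q$, $\pi(y\text{ is not $M$-good})\le e^{-cMV}$.
\end{lem}
\begin{proof}
A segment of length $L$ contains $\Omega(L)$ disjoint runs of $R$ sites outside $\Gamma$. By finite energy, (G1) fails with probability at most $O(L^6)\exp(-Lq^{O(1)})\le e^{-V^2}$, if the exponent defining $L$ is large.

By \eqref{eq:spots} and \eqref{eq:spotprob}, given the other slots of its level, a level $j$ slot is missing with probability at most $e^{-\ell_j/(2\ls)}$. If $j$ is large, it is spoiled with probability at most $q^{\Omega(\ell_j)}\le e^{-\Omega(\ls)}$. Hence (G2) fails with probability at most $L^{-MV/\beta}\le e^{-MV}$, and a given square has more than $M$ spoiled slots with probability $e^{-\Omega(M\ls)}$.

If $\ell_j\le\ls$, the bound on missing slots in (G3) is automatic for $M_0$ large. If $\ell_j=t\ls$ with $t\ge1$, it fails in a given square with probability at most
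\[\left(O(t^2/M)e^{-t/2}\right)^{M\ls/t}\le e^{-M\ls/4}.\]
A union bound over the $O(\beta L^6)$ squares concludes the proof.
\end{proof}

\section{Tokens and extensions}\label{sec:ext}
\subsection{Tokens}
\begin{defn}[Price]
A \emph{token} is a site or a slot of large level. The \emph{price} $\pr(\cA)$ of a finite set $\cA$ of tokens is the sum of $\beta$ for each site, $\psi_j$ for each level $j$ slot, and $\varphi_j$ for each level $j$ square to which a slot of $\cA$ is assigned. The \emph{support} $\supp\cA$ consists of the sites in $\cA$ and the patterns of all spots of its slots.
\end{defn}

The price is monotone and subadditive. We call $\cA$ \emph{admissible} for $\eta$ if all its slots are missing and not spoiled in $\eta$. Given $\eta$, choose a uniform vacant spot in every such slot, independently, and denote these choices by $\omega$. For admissible $\cA$, let $\sigma(\cA)$ be the union of $\eta$, the sites in $\cA$ and the patterns of the spots chosen in the slots of $\cA$.

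\begin{lem}[Inserting tokens]\label{lem:insert}
For every token set $\cA$ and every measurable $g\ge0$,
\[\nu\left(\one_{\cA\text{ admissible}}\,\bE_\omega g(\sigma(\cA))\right)\le e^{O(\pr(\cA))}\nu(g).\]
The same holds for $\pi$ if $\cA$ has no site in $\Gamma$.
\end{lem}
\begin{proof}
By finite energy each site token costs a factor $e^{O(\beta)}$, so assume that $\cA$ contains only slots. Condition on the configuration outside a large finite region and fix a possible value $\sigma$ of $\sigma(\cA)$. The slots of $\cA$ are missing in $\eta$, so by \eqref{eq:spots} the inserted spots are exactly the spots of these slots that are full in $\sigma$. Thus $\sigma$ determines $\eta$.

The inserted patterns interact neither with $\eta$ nor with each other. So the weight of $\eta$ is at most $\ls^{|\cA|}$ times that of $\sigma$. Let $n_I$ be the number of inserted spots in the slot $I$, and $j(I)$ its level. The probability that $\omega$ produces $\sigma$ is at most $\prod_{I\in\cA}2n_I/\ell_{j(I)}$. Since $2\ls/\ell_j\le e^{\psi_j}$, it remains to bound $\prod_In_I$. We use $\log n\le\psi+ne^{-\psi}$. As each spot lies in one slot per level,
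\[\sum_{I\in\cA}\log n_I\le\sum_{I\in\cA}\psi_{j(I)}+|\cA|\sum_je^{-\psi_j}=O(\pr(\cA)).\qedhere\]
\end{proof}

\begin{lem}[Counting token sets]\label{lem:count}
There is a constant $C$ such that $\sum_\cA e^{-C\pr(\cA)}\le2$, where the sum is over all sets of tokens located in a given ball of radius $L^3$.
\end{lem}
\begin{proof}
The sum factorises. Each of the $O(L^6)$ sites contributes $1+q^C$. Since $\ell_je^{-2\psi_j}\le\varphi_j$, each level $j$ square contributes at most
$1+e^{-C\varphi_j}(1+e^{-C\psi_j})^{O(\ell_j)}\le1+e^{-\varphi_j}$. Finally, $\varphi_j=\Omega(\ls/\beta)$.
\end{proof}

\subsection{Control}
For the rest of this section $\eta$ and $\omega$ are fixed, and all token sets are admissible.

\begin{defn}[Control]
We write $\cA\sim\cB$ \emph{at price $T$} if there is a finite sequence of token sets from $\cA$ to $\cB$, each of price at most $T$, whose consecutive configurations $\sigma(\cdot)$ are equal or differ by a legal flip. We say that $\cA$ \emph{controls} a set $X$ at price $T$ if $\cA\sim\cA\cup\{x\}$ at price $T$ for each site $x\in X$.
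\end{defn}

The relation $\sim$ at a given price is symmetric and transitive. We use the following rules constantly.
\begin{enumerate}
\item[(R1)] If $\cA\sim\cB$ at price $T$, then $\cA\cup\cC\sim\cB\cup\cC$ at price $T+\pr(\cC)$. Indeed, extra infections turn a legal flip into a legal flip or into no change.
\item[(R2)] If $\cA$ controls $\supp\cB$ at price $T$, then $\cA\sim\cA\cup\cB$ at price $T+\pr(\cB)+O(\beta)$. Indeed, by (R1) we may add the tokens of $\cB$ one at a time. For a slot, we add the sites of its chosen pattern and then exchange them for the slot.
\item[(R3)] If $\cA\sim\cB$ and $\cB$ controls $X$, both at price $T$, then $\cA$ controls $X$ at price $T+\beta$. Indeed, $\cA\sim\cB\sim\cB\cup\{x\}\sim\cA\cup\{x\}$.
\end{enumerate}

The first part of the next lemma is the bisection strategy familiar from reversible pebbling \cite{Bennett} and the East model \cite{CDG}.

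\begin{lem}[Chains]\label{lem:chain}
Let $n\ge1$ and let $\cA_0,\dots,\cA_n$ have price $O(V)$. Suppose that, at price $T$, each $\cA_i$ with $i<n$ controls $\supp\cA_{i+1}$, and $\cA_n$ controls $X$. Then $\cA_0$ controls $X$ at price $T+O(V\log(n+1))$. If in addition each $\cA_{i+1}$ controls $\supp\cA_i$ at price $T$, then $T+O(V)$ suffices.
\end{lem}
\begin{proof}
By (R2), $\cA_i\sim\cA_i\cup\cA_{i+1}$ at price $T+O(V)$. If $j$ is a midpoint of $i<l$, then
\[\cA_i\sim\cA_i\cup\cA_j\sim\cA_i\cup\cA_j\cup\cA_l\sim\cA_i\cup\cA_l,\]
where each step is an instance of half the length with one more set stored. By induction and (R1), $\cA_0\sim\cA_0\cup\cA_n$ at price $T+O(V\log(n+1))$. Under the additional hypothesis, $\cA_i\sim\cA_i\cup\cA_{i+1}\sim\cA_{i+1}$, so $\cA_0\sim\cA_n$ at price $T+O(V)$. In both cases (R3) concludes.
\end{proof}

Say that $\varnothing$ has \emph{depth} $0$, and that a finite set has depth at most $n$ if deleting one suitable site from each $R$-component leaves a set of depth at most $n-1$. Depth is monotone under inclusion. By repeated halving, a set of diameter $\ell\ge2$ has depth $O(\ell)$, and it has depth $O(\log\ell)$ if it lies within bounded distance of a line. The next argument is in the spirit of the pebble game of \cite{DT}.

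\begin{lem}[Dissection]\label{lem:dissect}
Let $\cA$ control $X$ at price $T\ge\pr(\cA)$. Let $Y$ have depth at most $n$, where $n\ge1$, and be ordered so that each $y\in Y$ has a rule $U$ with $y+U\subset X\cup\sigma(\cA)\cup\{y'\in Y:y'<y\}$. Then $\cA$ controls $Y$ at price $T+O(n\beta)$.
\end{lem}
\begin{proof}
Increasing $T$ by $\beta$, we may assume $\sigma(\cA)\subset X$. We prove the bound $T_n=T+Cn\beta$ by induction on $n\ge0$. We may assume that $Y$ is $R$-connected. Let $y$ be such that $Y\setminus\{y\}$ has depth at most $n-1$. By induction, $\cA$ controls the sites preceding $y$ at price $T_{n-1}$, so it controls $y+U$ for some rule $U$. By (R2), one legal flip and (R3), $\cA\sim\cA\cup\{y\}$ at price $T_{n-1}+O(\beta)$. Moreover, $\cA\cup\{y\}$ controls $X\cup\{y\}$ at price $T+\beta$, hence $Y\setminus\{y\}$ at price $T_{n-1}+\beta$ by induction. Now apply (R3).
\end{proof}

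\subsection{Microscopic dynamics}
\begin{lem}[Microscopic extension]\label{lem:micro}
Let $D,D'$ be droplets of diameter at most $L^3$ with $|h_D-h_{D'}|\le1$ on $\cS$. Let $\cA$ control $D$ at price $T$. Suppose that for each $u\in\cS$ with $h_{D'}(u)>h_D(u)$:
\begin{itemize}
\item $\alpha(u)<\infty$;
\item on each lattice line perpendicular to $u$ strictly beyond the $u$-side of $D$ and meeting $D\vee D'$, the middle third of the chord cut by $D\vee D'$ is helped by $\sigma(\cA)$.
\end{itemize}
Then $\cA$ controls $D\vee D'$ at price $T+O(\beta^2)$.
\end{lem}
\begin{proof}
We pass from $D$ to $D\vee D'$ by pushing out one side at a time, adding one lattice line at each of $O(1)$ steps. If $C_0$ is large, all sides of all intermediate polygons have length at least $C_0/2$.

Consider a step with normal $u$, and let $J$ be the corresponding middle third. It is at distance $\Omega(C_0)$ from the other sides. So the sites of $\bH_J\cap B(J,C_1)$ belong to the current polygon, and $R$ consecutive sites of $J$ can be infected.

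Let $v\in\cS$ be adjacent to $u$ and take the rule $U$ of \eqref{eq:unstable}. Let $x$ be a site of the new side between these $R$ sites and the corner with the $v$-side. Then $x$ is far from all sides other than these two, so $x+U$ lies in the enlarged polygon. Moreover, the sites of $x+U$ on the new line are further from the corner than $x$. Thus infection spreads site by site to the corner, and likewise to the other corner. All sites used lie within bounded distance of a line, so Lemma \ref{lem:dissect} applies with $n=O(\log L)=O(\beta)$.
\end{proof}

\section{Internal dynamics}\label{sec:int}
In Sections \ref{sec:int} and \ref{sec:meso} we define token sets for every $\eta$. Statements about their price and control are made under the following standing assumption: \emph{the droplets involved lie within distance $L^3/2$ of a fixed $M$-good point, and at distance more than $R'=2R(R+1)$ from the complement of $\Pi$.} Implicit constants may depend on $M$, but the token sets do not. All tokens used will lie within bounded distance of these droplets.

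\begin{prop}[Internal droplets]\label{prop:int}
There are a shape $Q_0\ni0$ of diameter $O(\beta\ls)$ and token sets $\cG(y)$, $y\in\mathbb R^2$, with the following properties.
\begin{itemize}
\item The $u$-side of $Q_0$ has length at least $3C_2\ell_{j^*}$ for all $u\in\cS$ with $\ip u{d_1}>0$, and for all $u\in\cS$ if the model is unrooted. Here $C_2$ is the constant of Lemma \ref{lem:shell}.
\item $\cG(y)$ has price $O(V)$, is supported in $(y+Q_0)^+$ and controls this droplet at price
\[\Ti=\begin{cases}O(V)&\text{for unbalanced or isotropic models,}\\O(V\log\beta)&\text{otherwise.}\end{cases}\]
\end{itemize}
\end{prop}

\subsection{Unbalanced models}
Let $Q_0=3C_2\ell_{j^*}P$, and let $\cG(y)$ consist of the sites of $(y+Q_0)^+$ within distance $R$ of its boundary. Its price is $O(\beta^2\ls)=O(V)$. The other sites of the droplet can be infected using $U_0$, in increasing order of their first coordinate. They form a set of depth $O(\beta\ls)$, so Lemma \ref{lem:dissect} proves Proposition \ref{prop:int} in this case.

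\subsection{Shells}
Let $D$ be a droplet of diameter $O(\ell_j)$. Mark $O(1)$ points on its boundary, including the corners, at spacing at most $\ell_j$ and independently of $\eta$. The \emph{shell} $\Sh_j(D)$ consists of:
\begin{itemize}
\item the \emph{rim}, that is, the sites of $D$ within a large constant distance of a marked point;
\item for each missing level $j$ slot with all patterns in $D$: the slot itself if $j$ is large and the slot is not spoiled, and the sites of its first pattern otherwise.
\end{itemize}
It is admissible and supported in $D$. For balanced models, (G3) gives $\pr(\Sh_j(D))=O(s_j)$, where $s_j=\varphi_j\psi_j$ for large levels and $s_j=\beta\ell_j$ for the others. Note that
\begin{equation}\label{eq:sj}
\sum_{j\le j^*}s_j=O(\ls).
\end{equation}

\begin{lem}[Shells help]\label{lem:shell}
There is a constant $C_2$, independent of $D$ and $j$, such that $\sigma(\Sh_j(D))$ helps every easy segment $J\subset D$ of length at least $C_2\ell_j$.
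\end{lem}
\begin{proof}
We may assume that the normal of $J$ is stable. For $C_2$ large, the middle third $J'$ of $J$ contains a level $j$ slot of each of its $N_0$ tracks. If $B(J',r_1)\subset D$, each of these slots has a full spot in $\sigma(\Sh_j(D))$, and Lemma \ref{lem:help} applies. Otherwise $J'$ comes within distance $r_1$ of a side of $D$. This side is parallel to $J$, since otherwise $J$ would leave $D$. Then $J$ passes by a marked point, and the rim contains $R$ consecutive sites of $J$.
\end{proof}

In both balanced cases below we choose a shape $K\ni0$ and set $t_j=\lambda\ell_j$. The constant $\lambda\ge2$ is large enough for all sides of $t_jK$ to have length at least $3C_2\ell_{j+1}$. Put
\[D_j(y)=(y+t_jK)^+,\qquad \cG_j(y)=\cG_{j-1}(y)\cup\cS_j(y),\]
where $\cG_{-1}(y)=\varnothing$, $\cS_0(y)$ is the set of all sites of $D_0(y)$, and $\cS_j(y)=\Sh_j(D_j(y))$ for $j\ge1$. We take $Q_0=t_{j^*}K$ and $\cG(y)=\cG_{j^*}(y)$. By \eqref{eq:sj} the price of $\cG(y)$ is $O(V)$, so only the control remains to be proved.

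\subsection{Isotropic models}
Let $K=\{x:\ip xu\le1\text{ for all }u\in\cS\}$. We prove the following two statements by induction on $j$, with $T_{-1}=0$ and $T_j=T_{j-1}+O(s_j+\beta^2)$.
\begin{enumerate}
\item[(A$_j$)] $\cG_j(y)$ controls $D_j(y)$ at price $T_j$.
\item[(B$_j$)] Let $\|y-y'\|\le1$, and let $\sigma(\cB)$ help all segments of length at least $C_2\ell_{j+1}$ in $D_j(y)\vee D_j(y')$. Then $\cB\cup\cG_j(y)\sim\cB\cup\cG_j(y')$ at price $\pr(\cB)+T_j$.
\end{enumerate}

Statement (A$_0$) is trivial. For $j\ge1$, each $x\in D_j(y)$ lies in $D_{j-1}(z)$ for some $z\in y+(t_j-t_{j-1})K$. Move $\cG_{j-1}(y)$ to $\cG_{j-1}(z)$ along a straight line, using (B$_{j-1}$) with $\cB=\cS_j(y)$ and Lemma \ref{lem:shell}. By (A$_{j-1}$) and (R3), $\cG_j(y)$ controls $x$ at price $T_{j-1}+O(s_j)$. This proves (A$_j$).

By this bound and Lemma \ref{lem:micro}, $\cB\cup\cG_j(y)$ controls $D_j(y')$. Hence (R2) and symmetry give
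\[\cB\cup\cG_j(y)\sim\cB'\cup\cG_{j-1}(y),\qquad\cB\cup\cG_j(y')\sim\cB'\cup\cG_{j-1}(y')\]
at price $\pr(\cB)+T_{j-1}+O(s_j+\beta^2)$, where $\cB'=\cB\cup\cS_j(y)\cup\cS_j(y')$. The right-hand sides are equal if $j=0$. If $j\ge1$ they are related by (B$_{j-1}$), since $D_{j-1}(y')\subset D_j(y)$. This proves (B$_j$).

As $j^*=O(\beta)$, \eqref{eq:sj} gives $T_{j^*}=O(\ls)$, as required.

\subsection{Balanced non-isotropic models}
Turn from the hard direction $u_0$ through $d_1$. Let $v$ be the next hard direction met, or, for semi-directed models, the last direction of $\cS$ before returning to $u_0$. Since $-u_0$ is easy, the closed arc from $u_0$ to $v$ has length in $(\pi,2\pi)$. Its endpoints are in $\cS$ and its interior is easy.

Let $K$ be the polygon circumscribed about a unit circle whose normals are the directions of $\cS$ in this arc. Translate it so that the corner between the $u_0$-side and the $v$-side is the origin. Then $K$ has all the sides required by Proposition \ref{prop:int}. As $t$ grows, the $u$-side of $(y+tK)^+$ moves only if $u$ is in the interior of the arc.

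For $t_j\le t\le t_{j+1}$ we have
\begin{equation}\label{eq:cover}
tK=\bigcup_{z\text{ corner of }K}\left((t-t_j)z+t_jK\right).
\end{equation}
Indeed, each point of $K$ is a convex combination of three corners, and one of them has weight at least $1/3\ge1-t_j/t$.

Suppose that each $\cG_j(y')$ controls $D_j(y')$ at price $T_j$, and put $V_j=\sum_{i\le j}s_i$. Define
\[\cC_t=\cS_{j+1}(y)\cup\bigcup_{z\text{ corner of }K}\cG_j(y+(t-t_j)z),\]
so that $\cC_{t_j}=\cG_{j+1}(y)$ and $\pr(\cC_t)=O(V_{j+1})$. By \eqref{eq:cover} and (R1), $\cC_t$ controls $(y+tK)^+$ at price $T_j+O(V_{j+1})$.

Let $t<t'\le\min(t+1/\diam K,t_{j+1})$. By Lemmas \ref{lem:shell} and \ref{lem:micro}, $\cC_t$ also controls $(y+t'K)^+$, which contains the support of $\cC_{t'}\setminus\cC_t$. Conversely, $\cC_{t'}$ controls the support of $\cC_t\setminus\cC_{t'}$. By (R2), $\cC_t\sim\cC_t\cup\cC_{t'}\sim\cC_{t'}$ at price $T_j+O(V_{j+1}+\beta^2)$. Hence $\cG_{j+1}(y)\sim\cC_{t_{j+1}}$ at this price, and by (R3) we may take
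\[T_{j+1}=T_j+O(V_{j+1}+\beta^2).\]
The levels that are not large have $V_j=O(\beta\ell_j)$ and contribute $O(\ls)$ in total. Each of the $O(\log\beta)$ large levels contributes $O(\ls)$. This completes the proof of Proposition \ref{prop:int}.\qed

\section{Mesoscopic dynamics}\label{sec:meso}
For $\Omega\subset\mathbb R^2$, let $\Rep(\Omega)$ contain, for each missing slot of level $j^*$ whose convex hull lies in $\Omega$, the first $R$ sites of that hull. By (G2) its price is $O(V)$. By Lemma \ref{lem:help}, $\sigma(\Rep(\Omega))$ helps every easy segment of length at least $C_2\ell_{j^*}$ in $\Omega$.

\begin{prop}[Mesoscopic droplets]\label{prop:meso}
There are a shape $\hQ$, with $u$-side of length at least $3L$ for all $u\in\cS$, and a set $\Omega\subset B(0,O(L^2))$ such that
\[Q_0^+\cup\hQ^+\subset\Omega\subset\hQ^+-[0,\infty)d_1,\qquad\Omega+d_1\subset\Omega\cup(\hQ+[0,1]d_1)^+,\]
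and $\hG(y)=\cG(y)\cup\Rep(y+\Omega)$ controls $y+\Omega$ at price
\[\Tm=\begin{cases}\Ti+O(V)&\text{for unrooted models,}\\ \Ti+O(V\beta)&\text{for rooted models.}\end{cases}\]
If there are finitely many stable directions, then $\Omega=\hQ^+$.
\end{prop}

To lighten the notation we take $y=0$ and write $\cA(z)=\cG(z)\cup\Rep(\Omega)$.

\subsection{Finitely many stable directions}
Let $Q_j=Q_{j-1}+[0,3L]d_j$ for $1\le j\le k$, $\hQ=Q_k$ and $\Omega=\hQ^+$. We show by induction on $j$ that $\cA(z)$ controls $(z+Q_j)^+$ whenever $z+Q_j\subset\hQ$. Each step adds $O(V\beta)$ to the price, or $O(V)$ in the unrooted case. The case $j=0$ is Proposition \ref{prop:int}, and the case $j=k$ is the desired statement.

Let $z_i=z+id_j$ for $0\le i\le3L$. We check that Lemma \ref{lem:micro} applies to $\cA(z_i)$ and the droplets $(z_i+Q_{j-1})^+$, $(z_{i+1}+Q_{j-1})^+$. The advancing sides are those with $\ip u{d_j}>0$.
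\begin{itemize}
\item If $\ip u{d_1}>0$, then $u$ is easy and the $u$-side of $Q_0$ has length at least $3C_2\ell_{j^*}$. So $\Rep(\Omega)$ provides the help needed.
\item If $\ip u{d_1}\le0$, then $u$ is perpendicular to one of $d_1,\dots,d_{j-1}$. So the $u$-side of $Q_{j-1}$ has length at least $3L$, and (G1) provides the help.
\end{itemize}
Thus $\cA(z_i)$ controls $(z_i+Q_{j-1}+[0,1]d_j)^+$, which contains $\supp\cG(z_{i+1})$. These droplets cover $(z+Q_j)^+$, so Lemma \ref{lem:chain} completes the step at additional price $O(V\log L)=O(V\beta)$.

If the model is unrooted, the same extension works backwards. Indeed, all $u\ne\pm u_0$ are easy and have long sides in $Q_0$. The sides $\pm u_0$ do not move if $j=1$, and have length at least $3L$ if $j>1$. So the second part of Lemma \ref{lem:chain} applies.

\subsection{Infinitely many stable directions}
Such a model is rooted. Write points as $(t,h)=td_1+hu_0$. Let $b=O(1)$ bound the number of lattice lines perpendicular to $u_0$ in a strip of width one. Put $L_1=3(b+k)L$ and $L_2=(3kL+4)L_1$, and define
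\begin{gather*}
Y=\left\{(t,h)\in3LP+[0,L_2]d_1:t\ge\lceil h\rceil L_1\right\},\\
\Omega=Y+Q_0^+,\qquad\hQ=Q_0+3LP+L_2d_1.
\end{gather*}
The polygon $3LP$ contains $0$ and lies in $B(0,3kL)\cap\{h\ge0\}$. Hence $Y\supset3LP+L_2d_1$, and the inclusions in Proposition \ref{prop:meso} hold. Moreover, each nonempty slice of $Y$ at height $h$ is an interval containing $[\lceil h\rceil L_1,(\lceil h\rceil+2)L_1]$.

\emph{Horizontal moves.} If $z+[0,t]d_1\subset Y$, then $\cA(z)$ controls $(z+Q_0+[0,t]d_1)^+$ at price $\Ti+O(V\beta)$. The proof is that of the step $j=1$ above, in which only easy sides advance.

\emph{Stair moves.} Let $z+[0,2L_1]d_1\subset Y$ and $0\le\theta\le1$. We claim that $\cA(z)$ controls $(z+L_1d_1+\theta u_0+Q_0)^+$ at price $\Ti+O(V\beta)$.

Take $z$ as the origin, and let $[h_-,h_+]$ be the range of heights in $Q_0^+$. Since $Q_0^+\subset B(0,L)$, a horizontal move gives control of $[L,2L_1-L]\times[h_-,h_+]$. Consider the at most $b$ lattice lines with heights in $(h_+,h_++1]$, from bottom to top. By (G1), the $i$-th has $R$ consecutive infections with $t\in[(3i-1)L,3iL]$.

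The gap adjacent to $u_0$ on the side of $d_1$ is unstable. Its rule from \eqref{eq:unstable} lies in $\{h\le0\}$, and its elements with $h=0$ have $t<0$. By induction on $i$, this rule spreads infection forwards over all sites of the $i$-th line with $t\in[3iL,2L_1-L-iR]$. These sites have depth $O(\beta)$. So by Lemma \ref{lem:dissect} we control $[L_1-L,L_1+L]\times[h_-,h_++1]$ at additional price $O(\beta^2)$, which proves the claim.

Every $(t,h)\in Y$ is reached from $0$ by $\lceil h\rceil=O(L)$ stair moves, all but the last with $\theta=1$, followed by one horizontal move. Lemma \ref{lem:chain} completes the proof of Proposition \ref{prop:meso}.\qed

\section{Global dynamics}\label{sec:glob}
Fix $x\in W$. Choose an integer $t=O(1)$ with $t\ip{d_1}{e_1}>m+R'$. Define $y_0$ by requiring $x$ to be the rightmost corner of $(y_0+td_1+\hQ)^+$, and let $y_i=y_0-id_1$ for $i\ge0$. The sets $y_i+\Omega$ are then at distance more than $R'$ from the complement of $\Pi$.

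Call $y_i$ \emph{super good} if $\hG(y_i)$ contains only sites and $B(z,R')\setminus\Gamma\subset\eta$ for each of these sites $z$. This event depends only on $\eta\cap\Pi\cap B(y_i,L^3)$.

\begin{lem}[Super good points]\label{lem:SG}
We have $\pi(y_i\text{ is super good})\ge e^{-O(V)}$, with a constant independent of $M$. If $y_i$ is super good and $M$-good, then $\varnothing\sim\hG(y_i)$ at price $O(V)$.
\end{lem}
\begin{proof}
Suppose that $y_i$ is $M_0$-good, which has probability at least $1/2$. Obtain $\cA$ from $\hG(y_i)$ by replacing each site token $z$ by the sites of $B(z,R')\setminus\Gamma$. Then $\pr(\cA)=O(V)$. In $\sigma(\cA)$, no slot concerned by the shells of $\cG(y_i)$ is missing, because patterns avoid $\Gamma$. The repairs needed in $\sigma(\cA)$ are among those needed in $\eta$, and the remaining tokens do not depend on the configuration. So $y_i$ is super good for $\sigma(\cA)$. Summing Lemma \ref{lem:insert} over the $e^{O(V)}$ possible sets $\cA$ (Lemma \ref{lem:count}) gives the first claim.

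For the second, consider any sequence of $2R+3$ sites starting at $z\in\hG(y_i)$, with steps in $U_0$. Both coordinates strictly decrease, so each lies in a corridor at most $R+1$ times. Hence the sequence visits $B(z,R')\setminus\Gamma\subset\eta$. It follows that $z$ can be infected inside $B(z,R')$ using $U_0$. Now apply Lemma \ref{lem:dissect} and (R2).
\end{proof}

\begin{proof}[Proof of the upper bounds of Theorem \ref{th:main}]
Under $\pi$, the events that $y_i$ is super good are independent for $i\in3L^3\Z$. By Lemma \ref{lem:SG} we can choose $n=e^{\Theta(V)}$ such that, with probability at least $1-n^{-2}$, some $y_i$ with $i\le n$ is super good. By Lemma \ref{lem:good} we can then fix $M$ such that, with probability at least $1-n^{-2}$, all $y_i$ with $i\le n$ are $M$-good. Let $G_x$ be the intersection of these two events, and set $\Lambda_x=\bigcup_{i\le n}B(y_i,L^3)$.

\emph{Step 1: on $G_x$, the empty set controls $x$.} Tile the plane by squares of side $L^3$. For the rest of the proof, add to the price a surcharge $V$ for each of these squares containing a token. The price remains monotone and subadditive. So (R1)--(R3) hold with $O(V)$ in place of $\beta$, and Lemma \ref{lem:chain} is unchanged. The sequences given by Proposition \ref{prop:meso} and Lemma \ref{lem:SG} stay in $O(1)$ squares, so their prices increase by $O(V)$. The same applies to the microscopic extensions that follow.

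By Proposition \ref{prop:meso}, Lemma \ref{lem:micro} and (G1), $\hG(y_{i+1})$ controls $y_i+\Omega\supset\supp\hG(y_i)$ at price $\Tm+O(V)$. If there are finitely many stable directions, then $\hG(y_i)$ controls $\supp\hG(y_{i+1})$ in the same way.

Moreover, $\hG(y_0)$ controls $x$ at price $\Tm+O(V)$, by $t$ applications of Lemma \ref{lem:micro} in direction $d_1$. These last droplets leave $\Pi$. However, the middle thirds involved lie at distance $\Omega(L)$ to the left of $x$, because no side is vertical, so (G1) still applies to them.

Starting from a super good point, Lemmas \ref{lem:SG} and \ref{lem:chain} show that $\varnothing\sim\{x\}$ at price
\[T=\begin{cases}\Tm+O(V)&\text{in classes (c)--(g),}\\ \Tm+O(V\log n)&\text{in classes (a), (b),}\end{cases}\]
for every $\omega$, using only tokens in $\Lambda_x$. By Propositions \ref{prop:int} and \ref{prop:meso}, $T=O(F)$ in all seven classes.

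\emph{Step 2: congestion.} Let $\mathfrak T$ be the family of token sets in $\Lambda_x$ of price at most $T$. By Lemma \ref{lem:count}, for a large constant $C$,
\[|\mathfrak T|\le e^{CT}\left(1+2e^{-CV}\right)^{O(n)}=e^{O(F)}.\]
We may assume that the sequence from $\varnothing$ to $\{x\}$ has no repetitions. By Cauchy--Schwarz, for $\eta\in G_x$ with $x\notin\eta$,
\[(\nabla_xf)^2(\eta)\le|\mathfrak T|\sum_{\cA\in\mathfrak T}\one_{\cA\text{ admissible}}\sum_{z\in\Lambda_x}\left(c_z(\nabla_zf)^2\right)(\sigma(\cA)).\]
Average over $\omega$ and $\eta$. Lemma \ref{lem:insert} and finite energy give
\begin{equation}\label{eq:congestion}
\nu\left(\one_{G_x}\one_{x\notin\eta}(\nabla_xf)^2\right)\le e^{O(F)}\sum_{z\in\Lambda_x}\nu\left(c_z\var_z(f)\right).
\end{equation}

\emph{Step 3: conclusion.} The event $G_W=\bigcap_{x\in W}G_x$ depends on $O(nL^6)$ cells to the left of $W$ and fails with probability $O(n^{-2})$. So Lemma \ref{lem:MT} applies. Since $W$ has bounded size and $G_W$ does not depend on it, finite energy gives
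\[\nu(\one_{G_W}\var_W(f))\le q^{-O(1)}\sum_{x\in W}\nu\left(\one_{G_x}\one_{x\notin\eta}(\nabla_xf)^2\right).\]
Each site belongs to $e^{O(V)}$ of the sets $\Lambda_x$. Summing \eqref{eq:congestion}, we obtain $\nu(\var_\nu(f\mid\eta\cap\Gamma))\le e^{O(F)}\cD(f)$. By translation invariance and Lemma \ref{lem:corridors}, $\trel\le e^{O(F)}$.

Finally, if $f$ vanishes on $\{0\in\eta\}$, then $\var_\nu(f)\ge\nu(0\in\eta)\nu(f^2)$. This bounds the norm of the semigroup killed at $\tau_0$, so by finite energy
\begin{equation}\label{eq:tail}
\bP_\nu(\tau_0>t)\le\exp\left(-tq^{O(1)}/\trel\right),\qquad\bE_\nu[\tau_0]\le q^{-O(1)}\trel.
\end{equation}
The remaining upper bounds follow.
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{Seeds and clusters}
In this section $\gamma$ ranges over the finitely many difficulties of isolated stable directions, which include $\alpha$. Fix $\kappa_0$ larger than $2R$, $r$ and all the $r_\gamma$. Unless otherwise stated, \emph{connected} and \emph{component} refer to $\kappa_0$-connectivity. Each component of $[A]$ is the closure of its intersection with $A$.

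By the definition of $\alpha$ and compactness, there is a finite set $\cS'$ of rational directions meeting every open semicircle, each of which is either isolated stable with $\alpha(u)\ge\alpha$ or lies in a stable gap. Polygons with normals $\cS'$ are bounded and closed, so $\diam[A]=O(\diam A)$.

For $\ell\ge1$, an \emph{$\ell$-seed} is a finite set $A$ such that $[A]$ is connected and $\ell\le\diam[A]\le C_3\ell$. A set is \emph{$\ell$-free} if it contains no $\ell$-seed. For a suitable constant $C_3$,
\begin{equation}\label{eq:AL}
\text{a finite $A$ is $\ell$-free if and only if all components of $[A]$ have diameter less than $\ell$.}
\end{equation}
This is the argument of Aizenman and Lebowitz \cite{AL}. Start from the singletons of $A$ and merge two parts whenever their closures are within distance $\kappa_0$. The final closures are the components of $[A]$, and the first closure of diameter at least $\ell$ has diameter $O(\ell)$.

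Given a stable gap with endpoints $v,v'$, write $x\preceq y$ if $\ip xv\le\ip yv$ and $\ip x{v'}\le\ip y{v'}$. By \eqref{eq:stable}, \emph{every down-set for $\preceq$ is closed}. For $u$ in the gap, $\bH_u(s)$ is a down-set. In particular, $[\bH_u\cup Z]\setminus\bH_u$ is finite for every finite $Z$.

We call $(u,\gamma)$ a \emph{blocking pair} if $u$ is isolated stable and $\gamma\le\alpha(u)$, or if $u\in\cS'$ and $\gamma=\alpha$.

\begin{lem}[Light sets]\label{lem:light}
There is a constant $r'$ such that $[\bH_u(s)\cup Z]\subset\bH_u(s)\cup B(Z,r')$ for every blocking pair $(u,\gamma)$, every $s$ and every $\gamma$-light set $Z$.
\end{lem}
\begin{proof}
We find a constant $r'_n$ for light sets of at most $n<\gamma/a$ sites, by induction on $n$. If $Z$ splits into two parts at distance more than $2r'_{n-1}+2R$, the union of their closures with $\bH_u(s)$ is closed, and we are done. Otherwise $Z$ has bounded diameter. If $Z\subset\bH_u(s)$, or if $Z$ is far from $\bH_u(s)$, the claim is clear. Since $u$ is rational, only finitely many cases remain up to translation. In each of them finitely many sites are infected outside $\bH_u(s)$, because $Z$ is light.
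\end{proof}

Letting $s\to-\infty$ also gives $[Z]\subset B(Z,r')$. Put $\kappa=\kappa_0+2r'$. A \emph{$\gamma$-cluster} is a $\kappa$-connected set of at most $\lceil\gamma/a\rceil$ sites that is not $\gamma$-light. If a $\kappa$-component of $A$ is not $\gamma$-light, each of its sites belongs to a $\gamma$-cluster in $A$.

Suppose that $(u,\gamma)$ is blocking and $A$ contains no $\gamma$-cluster. By Lemma \ref{lem:light}, the union of the sets $[\bH_u(s)\cup Z]$ over the $\kappa$-components $Z$ of $A$ is closed. Hence, for a constant $C_4$,
\begin{equation}\label{eq:crumbs}
[\bH_u(s)\cup A]\subset\bH_u(s+C_4)\cup[A],
\end{equation}
and the components of $[A]$ have bounded diameter.

\begin{lem}[Covering]\label{lem:cover}
For $\ell$ larger than a constant, every $\ell$-seed $A$ contains $\Omega(\ell)$ $\alpha$-clusters at mutual distances larger than $\kappa_0$.
\end{lem}
\begin{proof}
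Take a maximal family of $n$ such clusters, and let $A_0$ be the union of the $\alpha$-light $\kappa$-components of $A$. Then $A\setminus A_0$ lies within bounded distance of the $n$ clusters. Cover it by $n$ homothetic copies, of bounded size, of a fixed polygon with normals $\cS'$.

Whenever two copies are within a large constant distance, replace them by one copy containing both, whose ratio is the sum of their ratios plus a constant. We end with well separated polygons $D_i$ of total diameter $O(n)$.

Applying \eqref{eq:crumbs} to each side of $D_i$ gives $[D_i\cup A_0]\subset B(D_i,O(1))\cup[A_0]$. A translated rule meets at most one of these neighbourhoods, so $[A_0]\cup\bigcup_i[D_i\cup A_0]$ is closed. It therefore contains the connected set $[A]$. The components of $[A_0]$ are bounded, so $\ell\le\diam[A]=O(n+1)$.
\end{proof}

The \emph{size} of a component is one plus the integer part of its diameter.

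\begin{lem}[Probability of components]\label{lem:comp}
There are $\delta,c_0>0$ such that the following holds for every large enough constant $i_0$. Set
\[\chi_i=\begin{cases}O(q^{a/2})&i\le i_0,\\ O(i^2)\left(i'/(e\delta\ls)\right)^{c_0i'},\quad i'=\min(i-1,\delta\ls),&i>i_0.\end{cases}\]
Let $\Lambda$ be finite and condition on the configuration outside $B(\Lambda,\kappa_0)$. Then the probability that, for some $A\subset\eta\cap\Lambda$, the set $[A]$ has distinct components of sizes $i_1,\dots,i_n$ containing given sites $z_1,\dots,z_n$ is at most $\chi_{i_1}\cdots\chi_{i_n}$.
\end{lem}
\begin{proof}
A component of size $i\le i_0$ containing $z$ has an infection of $A$ in $B(z,i_0)$. By \eqref{eq:AL}, a component of size $i>i_0$ contains an $i'$-seed in $A$, and there are $O(i^2)$ choices for one site of this seed. By Lemma \ref{lem:cover} the seed contains $l=\lceil c_0i'\rceil$ separated $\alpha$-clusters, which can be chosen in $O(i'^2)^l/l!=O(i')^l$ ways.

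All these infections and clusters, over all $n$ components, are at mutual distances larger than $\kappa_0$. So the bounds $O(q^{a/2})$ and $O(q^\alpha)$ of Lemma \ref{lem:rare} multiply. It remains to choose $\delta$ so that $O(i')O(q^\alpha)\le i'/(e\delta\ls)$.
\end{proof}

Fix $\e>0$ with $30\e<a$ and $4\e<\alpha(u)-\alpha$ for all hard $u$. We use the following scales $\ell$ and associated rates:
\begin{equation}\label{eq:theta}
\theta=c_1\beta\ \text{ for }\ell=q^\e\ls,\qquad\theta=c_1\ls/\ell\ \text{ for }\delta\ls\le\ell\le q^{-\e}\ls.
\end{equation}
If $i_0$ is large and then $c_1>0$ is small, in both cases
\begin{equation}\label{eq:moments}
\sum_{i\le\ell+1}\chi_ie^{\theta i}\le q^{a/4},\qquad\sum_{i_0<i\le\ell+1}\chi_ie^{\theta i}\le\ls^{-4}.
\end{equation}
Indeed, $\chi_i\le q^{c_0\e i/2}$ for $i_0<i\le q^\e\ls+1$, while $\chi_i\le\exp(-c_0\min(i,\delta\ls)/2)$ for the larger $i$ concerned.

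\subsection{Crossings}
\begin{defn}[Crossing]
The \emph{$u$-strip} $\bH_u(s+w)\setminus\bH_u(s)$, of width $w$, is \emph{$\ell$-crossed in $\Lambda$} if there is an $\ell$-free set $A\subset\eta\cap\Lambda$ such that
\[[\bH_u(s)\cup A]\not\subset\bH_u(s+w)\cup[A].\]
\end{defn}
If a $u$-strip is crossed, so is every $u$-strip contained in it.

\begin{lem}[Probability of crossings]\label{lem:cross}
Let $\ell,\theta$ be as in \eqref{eq:theta}, $w\ge\ls^{1/2}$ and $\Lambda$ finite. Condition on the configuration outside $B(\Lambda,\kappa_0)$. The probability that a given $u$-strip of width $w$ is $\ell$-crossed in $\Lambda$ is bounded as follows.
\begin{enumerate}
\item[(i)] Let $u$ be isolated stable, $|\Lambda|\le\ls^4$, and suppose that each $u$-strip of width one has at most $h$ sites in $\Lambda$. Then the probability is at most
\[e^{-\Omega(pw)}+3e^{-\Omega(\theta pw)},\qquad\text{where }p=\exp\left(-O\left(hq^{\alpha(u)}\right)\right).\]
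If $hq^{\alpha(u)}\le q^\e$, the first term can be replaced by $q^{\Omega(w)}$.
\item[(ii)] Let $u$ be the direction of $v+\vartheta v'$, where $v,v'$ are the endpoints of a stable gap and $q^{3\e}\le\vartheta\le1$. Then the probability is at most $|\Lambda|e^{-\Omega(\theta w)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\gamma=\alpha(u)$ and $C_5=C_4+2R+i_0$. Take $\Omega(w)$ lines $\{\ip xu=s'\}$ with $s\le s'\le s+w-C_4$, spaced by more than $2C_5+\kappa_0$. Call a line \emph{clear} if the sites of $\eta\cap\Lambda$ within distance $C_5$ of it contain no $\gamma$-cluster.

Let $A$ witness the crossing. We claim that each clear line is within distance $C_5$ of a component of $[A]$ of size larger than $i_0$. Suppose that the line at height $s'$ is not. Let $A'$ be the part of $A$ within distance $C_5$ of it, and $Y=[\bH_u(s')\cup A']$. By \eqref{eq:crumbs}, $Y\subset\bH_u(s'+C_4)\cup[A]$. A translated rule contained in $Y\cup[A]$ but not in $[A]$ therefore lies in $\bH_u(s'+C_4+2R)$. Its sites in $[A]\setminus\bH_u(s')$ belong to components of size at most $i_0$, which are generated by $A'$. So the rule lies in $Y$. Thus $Y\cup[A]$ is closed, contradicting the crossing.

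Each line has $O(h)$ possible clusters. By Lemma \ref{lem:rare}(ii), each is present with probability $O(q^\gamma)$ given the state of all but boundedly many others. We use the local lemma in the following form \cite[Section 5.1]{AS}. If each of $n$ events has conditional probability at most $x$ given the others, except at most $\Delta$ neighbours, and $ex(\Delta+1)\le1$, then none occurs with probability at least $(1-ex)^n$. Hence, given the state of the other lines, a line is clear with probability at least $p$. So $\Omega(pw)$ lines are clear, except with probability $e^{-\Omega(pw)}$. If $hq^\gamma\le q^\e$, each line fails to be clear with probability $O(q^\e)$, and half of the lines are clear except with probability $q^{\Omega(w)}$.

A component of size $i$ is close to $O(i)$ lines. So if $\Omega(pw)$ lines are clear, the components of $[A]$ of size in $(i_0,\ell+1]$ have total size $\Omega(pw)$. Each of them meets $\Lambda$. By Lemma \ref{lem:comp} and \eqref{eq:moments}, this has probability at most
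\[e^{-\Omega(\theta pw)}\exp\Big(|\Lambda|\sum_{i_0<i\le\ell+1}\chi_ie^{\theta i}\Big)\le3e^{-\Omega(\theta pw)}.\]

(ii) Let $A$ witness the crossing. Start with $Y=\bH_u(s)$, and repeatedly add to $Y$ the down-set generated by a component of $[A]$ within distance $2R$ of $Y$. At the end $Y\cup[A]$ is closed, so $Y\not\subset\bH_u(s+w)$. Tracing back, we find distinct components of sizes $i_1,\dots,i_n\le\ell+1$, containing sites $z_1,\dots,z_n\in\Lambda$, such that
\[\ip{z_{l+1}-z_l}{v},\ \ip{z_{l+1}-z_l}{v'}\le O(i_l+i_{l+1}),\qquad\ip{z_n-z_1}u\ge w-O(i_1+i_n).\]
Let $\xi$ be a small constant multiple of $\theta$, so that $\xi=\Omega(q^\e)$. Given $z_l$, the sum of $e^{\xi\ip{z_{l+1}-z_l}u}$ over the allowed $z_{l+1}$ is at most
\[O\left((1+1/\xi)^2/\vartheta\right)e^{O(\xi)(i_l+i_{l+1})}\le O(q^{-5\e})e^{\theta(i_l+i_{l+1})/3}.\]
By Lemma \ref{lem:comp} and \eqref{eq:moments}, the probability of such a chain is at most
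\[|\Lambda|e^{-\xi w}\sum_{n\ge1}O\left(q^{a/4-5\e}\right)^n\le|\Lambda|e^{-\xi w}.\qedhere\]
\end{proof}

Set $\lc=\delta\ls$ for balanced models and $\lc=q^{-\e}\ls$ for unbalanced ones.

\begin{prop}[Critical seeds]\label{prop:seed}
Given the configuration outside $B(z,3C_3\lc)$, the probability that $z$ belongs to an $\lc$-seed contained in $\eta$ is $e^{-\Omega(V)}$.
\end{prop}
\begin{proof}
For balanced models this follows from Lemma \ref{lem:comp}. Assume that the model is unbalanced, so that $\pm u_0$ are hard. Let $A$ be the seed, and let $\Lambda$ be the smallest rectangle containing $[A]$ with sides parallel to $u_0$ and $d_1$. There are $O(\lc^4)$ possible rectangles, so we may fix $\Lambda$.

We first describe a deterministic obstruction. Let $d\in\{u_0,d_1\}$ and $\ell\le w$. Let $u,v$ be directions with $\ip ud$ and $-\ip vd$ positive and bounded away from zero. Suppose that every chord of $\Lambda$ perpendicular to $u$ or $v$ has extent at most $w$ in direction $d$. Cut $\Lambda$ perpendicularly to $d$ into slabs whose thickness is a large constant multiple of $w$. For each slab $\Lambda'$, choose $s$ so that $\bH_u(s)$ contains the part of $\Lambda$ before $\Lambda'$, while $\Lambda\cap\bH_u(s+w)$ ends before the middle third of $\Lambda'$. Choose $s'$ symmetrically for $v$ at the other end. We claim that
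\begin{equation}\label{eq:slab}
\text{$\eta\cap\Lambda'$ is not $\ell$-free, or one of these two strips is $\ell$-crossed in $\Lambda'$.}
\end{equation}
Otherwise, let $A'=A\cap\Lambda'$. Then $Y=[\bH_u(s)\cup A']$ is contained in $\bH_u(s+w)\cup[A']$, and $Y'=[\bH_v(s')\cup A']$ is contained in $\bH_v(s'+w)\cup[A']$. A translated rule in $\Lambda$ cannot meet both of these half-planes. So if it lies in $Y\cup Y'$, it lies in $Y$ or in $Y'$. As $A\subset Y\cup Y'$, induction gives $[A]\subset Y\cup Y'$. In the middle third of $\Lambda'$ we thus have $[A]\subset[A']$. The connected set $[A]$ crosses this third, while the components of $[A']$ have diameter less than $w$. This contradiction proves \eqref{eq:slab}.

Using every second slab, the conditional bounds of Lemmas \ref{lem:comp} and \ref{lem:cross} on the events \eqref{eq:slab} multiply. Let $h_0=c_2\beta\ls$ with $c_2>0$ small.

\emph{Case 1: $\Lambda$ has extent at least $h_0$ in direction $u_0$.} Take $d=u_0$ and $\ell=w=q^\e\ls$. Let $u=u_0$ if this direction is isolated. Otherwise tilt it into an adjacent stable gap, with $\vartheta=q^{3\e}$. Obtain $v$ from $-u_0$ in the same way. Chords have extent $O(q^{3\e}\lc)\le w$. In the isolated case, $h=O(\lc)$ satisfies $hq^{\alpha(u)}\le q^\e$. Hence \eqref{eq:slab} has probability $q^{\Omega(w)}$. There are $\Omega(h_0/w)$ slabs, which gives $q^{\Omega(h_0)}=e^{-\Omega(V)}$.

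\emph{Case 2: the extent is less than $h_0$.} Then $\Lambda$ has extent at least $\lc/2$ in direction $d=d_1$. Take $u,v\in\cS'$, $\ell=\delta\ls$ and $w=q^{-\e/2}\ls$. Chords have extent $O(h_0)\le w$. In Lemma \ref{lem:cross}(i) we have $h=O(h_0)$, so $p\ge q^{\e/2}$ for $c_2$ small. Hence \eqref{eq:slab} has probability $e^{-\Omega(\ls)}$. There are $\Omega(q^{-\e/2})$ slabs, which gives a bound smaller than $e^{-V}$.
\end{proof}

\subsection{The bottleneck}
From now on, seeds, freeness and crossings refer to the scale $\lc$. Fix non-parallel directions $u_1,u_2$ and widths $w_1,w_2\ge10C_3\lc$. Use the coordinates $\tilde x_i=\ip x{u_i}/w_i$, and let $\Lambda(z,\rho)$ be the ball of radius $\rho$ around $z$ for the norm $\max_i|\tilde x_i|$. In this norm seeds have diameter at most $1/10$. We call seeds \emph{separated} if their mutual distances in this norm are at least one. A region is \emph{free} if its infections form a free set. Let $\rho_n=10^{n+1}$.

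We consider finite sequences of configurations in which consecutive terms differ at one site, and all flips inside a given region $\Lambda^*$ are legal. Suppose that $\Delta\subset\Lambda^*$ is free throughout such a sequence, and that $x$ is at Euclidean distance more than $2\lc$ from the complement of $\Delta$. Then
\begin{equation}\label{eq:invariant}
\text{the component of $x$ in $[\eta\cap\Delta]$, possibly empty, does not change.}
\end{equation}
Indeed, consider adding an infection $y\in\Delta$. If $B(y,R)\subset\Delta$, the closure is unchanged. Otherwise only the new component of $y$ is affected, and it is too small to contain $x$.

\begin{lem}[Bottleneck]\label{lem:bottleneck}
Suppose that, throughout the sequence, no strip $\{s\le\tilde x_i<s+1\}$ meeting $\Lambda^*$, for $i=1,2$, is crossed in $\Lambda^*$. If $\Lambda(z,\rho_n)\subset\Lambda^*$ is initially free and never contains $n+1$ separated seeds, then $\Lambda(z,1)$ is always free.
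\end{lem}
\begin{proof}
We use the induction scheme of \cite{M}. The case $n=0$ is trivial. Assume the statement for $n$, and suppose that it fails for $n+1$. Put $\rho=\rho_n$, take $z$ as the origin, and write $\Lambda(\cdot)=\Lambda(0,\cdot)$.

By induction, at some moment $\Lambda(\rho)$ contains $n+1$ separated seeds. As $\Lambda(10\rho)$ never contains $n+2$, all seeds in $\Lambda(10\rho)$ then lie in $\Lambda(\rho+2)$. Let $\zeta_0,\zeta_1,\dots$ be the sequence run backwards from this moment. In its last term $\Lambda(10\rho)$ is free. The annulus $\Delta=\Lambda(6\rho)\setminus\Lambda(4\rho)$ is free in $\zeta_0$. Let $t_*$ be maximal such that it is free in $\zeta_0,\dots,\zeta_{t_*}$.

Let $\Xi$ be the union of $\Lambda(5\rho)$ and the components of $[\zeta_t\cap\Delta]$ meeting both $\Lambda(5\rho)$ and its complement. By \eqref{eq:invariant}, $\Xi$ does not depend on $t\le t_*$. If $x\in\Xi$ and $x+U\subset\zeta_t$ for a rule $U$, then $x+U\subset\Xi$. Indeed, either all these sites are in $\Lambda(5\rho)$, or they belong to one of the added components. Thus flips in $\Xi$ are legal for $A_t=\zeta_t\cap\Xi$ alone, and $[A_t]$ is constant for $t\le t_*$.

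Suppose that $A=A_t\cap\{\tilde x_i\ge s\}$ is free, where $|s|\le2\rho$. Since there is no crossing, $[A_t]\subset\{\tilde x_i<s+1\}\cup[A]$. Hence $A_{t'}\cap\{\tilde x_i\ge s+1\}$ is free for every $t'\le t_*$. We use this twice.
\begin{itemize}
\item Since $A_0\cap\{\tilde x_i\ge-\rho\}$ is not free, $A_t\cap\{\tilde x_i\ge-\rho-1\}$ contains a seed.
\item Since $A_0\cap\{\tilde x_i\ge\rho+3\}$ is free, all seeds of $A_t$ lie in $\{\tilde x_i<\rho+5\}$.
\end{itemize}
So for each of the four half-planes $\{\pm\tilde x_i\ge2\rho\}$, there is a seed in $\Lambda(10\rho)$ at distance at least one from it. The part of $\Lambda(10\rho)$ in this half-plane therefore contains at most $n$ separated seeds.

In particular $\zeta_{t_*}$ is not the last term. The next step creates a seed in $\Delta$, so it adds an infection, and the previous conclusion holds at time $t_*+1$ too. The new seed lies in $\Lambda(z',1)$ for some $z'\in\Delta$. The ball $\Lambda(z',\rho)$ is contained in $\Lambda(10\rho)$ and in one of the four half-planes, and it is free in $\zeta_0$. This contradicts the induction hypothesis.
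\end{proof}

\begin{proof}[Proof of the lower bounds of Theorem \ref{th:main}]
We choose $u_i,w_i$ and $n$ so that $(n+1)V=\Theta(F)$, and set $\Lambda^*=\Lambda(0,\rho_n)$. Each strip in Lemma \ref{lem:bottleneck} contains one of $O(\rho_n)$ fixed strips of half its width, to which we apply Lemma \ref{lem:cross} with $\ell=\lc$.
\begin{itemize}
\item \emph{Classes (a), (b).} Take $u_1,u_2$ in a stable gap, $w_1=w_2=\ls^4$ and $\rho_n=\Theta(e^{c_3V})$, with $c_3>0$ small. By Lemma \ref{lem:cross}(ii), crossings have probability at most $\exp(-\ls^3)$.
\item \emph{Classes (c), (e).} Take non-opposite hard $u_1,u_2$, $w_1=w_2=q^{-2\e}\ls$ and $\rho_n=\Theta(q^{-\e})$. Then $h=O(q^{-3\e}\ls)$ and $p=\Omega(1)$. Crossings have probability $\exp(-\Omega(q^{-\e}\ls))$.
\item \emph{Class (f).} Let $u_1$ be the hard direction and take $u_2\ne\pm u_1$ in $\cS'$. Put $w_1=\ls\log\beta$, $w_2=q^{-\e}\ls$ and $\rho_n=\Theta(\sqrt\beta)$. Here $\theta=\Theta(1)$. For $u_1$ we have $h=O(\rho_nw_2)$ and $p=\Omega(1)$. For $u_2$ we have $h=O(\rho_nw_1)=o(\beta\ls)$ and $p=q^{o(1)}$. Crossings have probability $e^{-\Omega(\ls\log\beta)}$.
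\item \emph{Classes (d), (g).} Take $n=0$, any non-parallel $u_1,u_2$ and $w_1=w_2=10C_3\lc$. We disregard crossings, since Lemma \ref{lem:bottleneck} is trivial for $n=0$.
\end{itemize}

Let $\cB$ be the event that one of the strips considered is crossed or that $\Lambda^*$ contains $n+1$ separated seeds. By Proposition \ref{prop:seed}, the latter has probability at most $(|\Lambda^*|e^{-\Omega(V)})^{n+1}$. For $c_3$ small we conclude that $|\Lambda^*|\nu(\cB)\le e^{-\Omega(F)}$ in all classes. The event $\cB$ depends only on $\Lambda^*$, and each site flips at rate at most one. By stationarity, the probability of visiting $\cB$ before time $t$ is at most $(1+t|\Lambda^*|)\nu(\cB)$. This is $o(1)$ for $t=e^{cF}$ with $c>0$ small.

With probability $1-o(1)$, the region $\Lambda^*$ is initially free, by Proposition \ref{prop:seed}. With probability $1-o(1)$ we then also have $0\notin[\eta\cap\Lambda(0,1)]$ initially, by Lemma \ref{lem:comp} and \eqref{eq:moments}. On these events, Lemma \ref{lem:bottleneck} shows that $\Lambda(0,1)$ stays free until $\cB$ is visited. By \eqref{eq:invariant} the origin is not infected before then. Hence $\bP_\nu(\tau_0\le e^{cF})\to0$. The lower bound on $\bE_\nu[\tau_0]$ follows, and so does the one on $\trel$, by \eqref{eq:tail}.
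\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M. Aizenman and J. L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 3rd ed., Wiley, 2008.
\bibitem{Bennett} C. H. Bennett, \emph{Time/space trade-offs for reversible computation}, SIAM J. Comput. \textbf{18} (1989).
\bibitem{BDMS} B. Bollob\'as, H. Duminil-Copin, R. Morris and P. Smith, \emph{Universality for two-dimensional critical cellular automata}, Proc. Lond. Math. Soc. \textbf{126} (2023), 620--703.
\bibitem{BSU} B. Bollob\'as, P. Smith and A. Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. \textbf{24} (2015).
\bibitem{CMRT} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, \emph{Kinetically constrained spin models}, Probab. Theory Related Fields \textbf{140} (2008).
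\bibitem{CMRT2} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, \emph{Facilitated spin models: recent and new results}, arXiv:0712.1934.
\bibitem{CDG} F. Chung, P. Diaconis and R. Graham, \emph{Combinatorics for the East model}, Adv. in Appl. Math. \textbf{27} (2001).
\bibitem{DT} P. W. Dymond and M. Tompa, \emph{Speedups of deterministic machines by synchronous parallel machines}, J. Comput. System Sci. \textbf{30} (1985).
\bibitem{FA} G. H. Fredrickson and H. C. Andersen, \emph{Kinetic Ising model of the glass transition}, Phys. Rev. Lett. \textbf{53} (1984).
\bibitem{H} I. Hartarsky, \emph{Refined universality for critical KCM: upper bounds}, arXiv:2104.02329.
\bibitem{HM} I. Hartarsky and L. Mar\^ech\'e, \emph{Refined universality for critical KCM: lower bounds}, arXiv:2011.06952.
\bibitem{HMTinf} I. Hartarsky, L. Mar\^ech\'e and C. Toninelli, \emph{Universality for critical KCM: infinite number of stable directions}, arXiv:1904.09145.
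\bibitem{HMTfin} I. Hartarsky, F. Martinelli and C. Toninelli, \emph{Universality for critical KCM: finite number of stable directions}, arXiv:1910.06782.
\bibitem{FA2f} I. Hartarsky, F. Martinelli and C. Toninelli, \emph{Sharp threshold for the FA-2f kinetically constrained model}, arXiv:2012.02557.
\bibitem{book} I. Hartarsky and C. Toninelli, \emph{Kinetically constrained models}, arXiv:2412.13634.
\bibitem{M} L. Mar\^ech\'e, \emph{Combinatorics for general kinetically constrained spin models}, SIAM J. Discrete Math. \textbf{34} (2020).
\bibitem{MMT} F. Martinelli, R. Morris and C. Toninelli, \emph{Universality results for kinetically constrained spin models in two dimensions}, arXiv:1801.01934.
\bibitem{MT} F. Martinelli and C. Toninelli, \emph{Towards a universality picture for the relaxation to equilibrium of kinetically constrained models}, arXiv:1701.00107.
\end{thebibliography}
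\end{document}
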